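\documentclass[journal,onecolumn,12pt]{IEEEtran}

\usepackage{amssymb}
\usepackage[cmex10]{amsmath}
\usepackage{amsthm}
\usepackage{cite}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vt}{\mathbf{t}}

\begin{document}

\title{An Elementary Construction of Asymptotically Optimal
Multiply Constant-Weight Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chee, Kiah, Zhang and Zhang determined the asymptotic maximum size of
multiply constant-weight codes with fixed weights and distance. Their
proof rests on Kahn's theorem on fractional matchings in hypergraphs.
We prove the same result by writing the codewords down as graphs of
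polynomials over a ring of residues. The proof is short and
self-contained, and uses no probability. For codes with one part, it
proves R\"odl's theorem on asymptotically optimal packings.
\end{abstract}

\begin{IEEEkeywords}
multiply constant-weight codes, Johnson bound, generalized packing
designs, block spreading, Erd\H{o}s--Hanani conjecture.
\end{IEEEkeywords}

\section{Introduction}

In a \emph{multiply constant-weight code} (MCWC), the coordinates are
split into $m$ parts, and all codewords have the same prescribed number
of ones in any given part. Constant-weight codes are the case $m=1$,
and the doubly constant-weight codes of Johnson \cite{Johnson} are the
case $m=2$. Interest in larger $m$ comes from the problem of making
Loop physically unclonable functions reliable \cite{MCWC}.

Upper bounds of Johnson type for MCWCs were derived in \cite{MCWC}.
Chee, Kiah, Zhang and Zhang \cite[Sec.~V]{CKZZ} proved that these bounds
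are asymptotically attained when the weights and the distance are fixed
and the parts grow in fixed proportions. They obtained the codes from
a theorem of Kahn \cite{Kahn}, which turns a fractional matching with
small codegrees into a matching of almost the same size.

Already for $m=1$, the result is the conjecture of Erd\H{o}s and Hanani
\cite{EH}, which R\"odl \cite{Rodl} proved by the semi-random method.
Shorter proofs have been given since, for example by Spencer
\cite{Spencer85,Spencer95}; see also the textbook treatment in
\cite{AS} and the analysis of the clique removal process in
\cite{Keevash}. Each of these follows a random process through many
steps and shows that what remains uncovered behaves as expected.
Kuzjurin \cite{Kuzjurin} gave locally explicit versions of R\"odl's
packings. Recent extensions to nonbinary codes \cite{LS} and to codes
with prescribed symmetries \cite{Chee26} again use hypergraph matching
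or colouring theorems.

Our proof of the theorem of \cite{CKZZ} needs no such process. It has
two steps:
\begin{enumerate}
\item[(i)] a packing of index $q$ is converted into a packing of index
one on more points, with no loss of density;
\item[(ii)] this conversion is applied to the trivial packing in which
every possible block is repeated equally often.
\end{enumerate}
The only algebraic fact used is the formula for the Vandermonde
determinant.

The principle behind (i) is known in design theory as \emph{block
spreading}. Wilson \cite{Wilson} replaced points by vector spaces to
turn a $2$-design of prime power index into a group divisible design of
index one. Blanchard \cite{Blanchard3,BlanchardOA} and Moh\'acsy and
Ray-Chaudhuri \cite{MR} extended the method to higher strength. These
are the closest antecedents of our argument, and the principle is
theirs. What we add is an explicit polynomial form of it, valid for
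packings and for a whole arithmetic progression of moduli, together with
the observation that it yields the asymptotic theorem. We know of no
earlier derivation of R\"odl's theorem along these lines.

Section~\ref{pre} fixes notation and translates codes into packings.
Section~\ref{spread} carries out step (i). Section~\ref{asy} states the
asymptotic theorem and proves it by step (ii).

\section{Preliminaries}\label{pre}

We largely keep the notation of \cite{CKZZ}. Write
$I_m=\{1,\ldots,m\}$ and $\bz_q=\bz/q\bz$, and write $\binom{X}{t}$ for
the family of $t$-subsets of a set $X$. Tuples are compared
componentwise.

Let $X$ be the disjoint union of \emph{parts} $X_1,\ldots,X_m$ of sizes
$\vn=(n_1,\ldots,n_m)$. The \emph{type} of a set $B\subseteq X$ is
$(|B\cap X_1|,\ldots,|B\cap X_m|)$. Fix a tuple
$\vw=(w_1,\ldots,w_m)$ of nonnegative integers with sum $W$. An
MCWC$(\vn,d,\vw)$ is a binary code with coordinate set $X$ and minimum
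Hamming distance at least $d$, all of whose supports have type $\vw$.
Its largest possible size is $T(\vn,d,\vw)$. We abbreviate this to
$M(m,n,d,w)$ when every $n_i$ equals $n$ and every $w_i$ equals $w$.
All distances in such a code are even, so we take $d=2\delta$.

Let $1\le t\le W$. A \emph{$t$-$(\vn,\vw,\lambda)$ generalized packing}
\cite{BB} is a family of subsets of $X$ of type $\vw$, called
\emph{blocks}, such that no $t$-subset of $X$ lies in more than
$\lambda$ blocks. We call $\lambda$ the \emph{index}. Blocks may be
repeated, and \emph{different copies of a set count as different
blocks}. A packing of index one has no repetitions, and its largest
possible size is $D(\vn,\vw,t)$. This number is nondecreasing in each
$n_i$, since points may be left unused.

A tuple $\vt=(t_1,\ldots,t_m)$ of nonnegative integers is
\emph{admissible} if $\vt\le\vw$ and $\sum_i t_i=t$. A $t$-subset of
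$X$ can lie in a block only if its type is admissible.

Two words with supports $B$ and $B'$ of size $W$ are at distance
$2(W-|B\cap B'|)$. This is at least $2\delta$ exactly when
$|B\cap B'|\le W-\delta$. Hence
\begin{equation}\label{equiv}
T(\vn,2\delta,\vw)=D(\vn,\vw,t),\qquad\text{where } t=W-\delta+1.
\end{equation}

\section{A Polynomial Construction for Generalized Packings}\label{spread}

We replace every point by $q^L$ points, and every block by a family of
graphs of polynomial maps, as in a Reed--Solomon code. The polynomials
are chosen so that any $t$ points of a graph reveal first the block
from which it came, and then the polynomials themselves.

\begin{proposition}\label{lift}
Let $1\le t\le W$ and $\vw\le\vn$. Put $N=\sum_i n_i$ and
$L=\binom{N}{t}$, and let $q>1$ satisfy $q\equiv1\pmod{(2^N)!}$. If
there is a $t$-$(\vn,\vw,q)$ generalized packing $\B$, then
\[
D(q^L\vn,\vw,t)\ge q^{tL-1}|\B|.
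\]
\end{proposition}

\begin{proof}
Name the points so that $X=\{1,2,4,\ldots,2^{N-1}\}$, and let
$\sigma(U)$ be the sum of the elements of $U\subseteq X$. Distinct
subsets have distinct sums, all less than $2^N$. Every nonzero integer
of absolute value less than $2^N$ is coprime to $q$. So the difference
of two distinct points, or of the sums of two distinct subsets, is a
unit of $\bz_q$.

\emph{The construction.} Each $U\in\binom{X}{t}$ lies in at most $q$
blocks. Give these blocks $B$ distinct labels $\ell(B,U)\in\bz_q$, and
put $\ell(B,U)=0$ for the remaining blocks. For $B\in\B$, let $\F(B)$
be the set of all $L$-tuples $f=(f_U)_{U\in\binom{X}{t}}$ of polynomials
\[
f_U(z)=a_Uz^t+b_Uz^{t-1}+(\text{terms of lower degree})\in\bz_q[z]
\]
that satisfy
\begin{align}
\sigma(U)\,a_U+b_U&=\ell(B,U)\quad\text{for every }U,\label{label}\\
\textstyle\sum_U a_U&=0.\label{check}
\end{align}
There are $q^{L-1}$ choices for the $a_U$. They determine the $b_U$,
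and the other $(t-1)L$ coefficients are free. Thus $|\F(B)|=q^{tL-1}$.

The new point set is $X\times\bz_q^L$, with parts $X_i\times\bz_q^L$.
For each $B\in\B$ and each $f\in\F(B)$, take the block
\[
G(B,f)=\{(x,f(x)):x\in B\},
\]
which has type $\vw$. It remains to show that different pairs $(B,f)$
give blocks with fewer than $t$ common points.

\emph{The verification.} Suppose that $G(B,f)$ and $G(B',f')$ have $t$
points in common. The first coordinates of these points form a $t$-set
$S\subseteq B\cap B'$ on which $f$ and $f'$ agree. Write $a'_U,b'_U$ for
the coefficients of $f'_U$. For every $U$ we have
\begin{equation}\label{factor}
f_U(z)-f'_U(z)=(a_U-a'_U)\prod_{s\in S}(z-s).
\end{equation}
Indeed, the difference of the two sides has degree less than $t$ and
vanishes on $S$, and the Vandermonde determinant of $S$ is a unit.
The coefficients of $z^{t-1}$ in \eqref{factor} give
$b_U-b'_U=-\sigma(S)(a_U-a'_U)$. By \eqref{label}, therefore,
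\begin{equation}\label{key}
\bigl(\sigma(U)-\sigma(S)\bigr)(a_U-a'_U)=\ell(B,U)-\ell(B',U)
\quad\text{for every }U.
\end{equation}

Taking $U=S$ gives $\ell(B,S)=\ell(B',S)$. Both blocks contain $S$, so
$B$ and $B'$ are the same member of $\B$. The right side of \eqref{key}
now vanishes for all $U$. For $U\ne S$, the factor
$\sigma(U)-\sigma(S)$ is a unit, and so $a_U=a'_U$. Then \eqref{check}
forces $a_S=a'_S$ as well, and \eqref{factor} gives $f=f'$.
\end{proof}

The construction loses nothing: the number of blocks, divided by the
index and by the $t$-th power of the number of points, is
$|\B|/(qN^t)$ both before and after it. So it is enough to find a dense
packing of \emph{large} index, and this is easy.

\section{Asymptotic Sizes of MCWCs}\label{asy}

\subsection{The asymptotic theorem}

Fix $\vw$, an integer $\delta$ with $1\le\delta\le W$, and positive
real numbers $c_1,\ldots,c_m$. Put $d=2\delta$ and $t=W-\delta+1$. For
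a positive integer $v$, let
$\vn(v)=(\lfloor c_1v\rfloor,\ldots,\lfloor c_mv\rfloor)$. This includes
the setting of \cite{CKZZ}, where the lengths are $n_i=c_iv$. Define
\[
C=\min_{\vt\text{ admissible}}\ \prod_{i\in I_m}c_i^{t_i}(w_i-t_i)!.
\]

The upper bound is the usual count. Let $\vt$ attain this minimum.
Every block contains $\prod_i\binom{w_i}{t_i}$ sets of type $\vt$, and
in a packing of index one no such set is counted twice. Hence
\begin{equation}\label{upper}
D(\vn(v),\vw,t)\le
\prod_{i\in I_m}\frac{(c_iv)^{t_i}/t_i!}{\binom{w_i}{t_i}}
=\frac{C\,v^t}{\prod_{i\in I_m}w_i!}.
\end{equation}

\begin{theorem}[Chee, Kiah, Zhang and Zhang \cite{CKZZ}]\label{main}
With the notation above,
\[
\lim_{v\to\infty}\frac{T(\vn(v),d,\vw)}{v^t}
=\lim_{v\to\infty}\frac{D(\vn(v),\vw,t)}{v^t}
=\frac{C}{\prod_{i\in I_m}w_i!}.
\]
\end{theorem}

The only other value of $\delta\ge 1$ for which $C$ makes sense is
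$\delta=W+1$. There $t=0$, an optimal code has a single word, and
$C=\prod_i w_i!$, so the formula holds trivially.

The case of equal lengths and equal weights, also stated in
\cite{CKZZ}, follows at once. For $m=1$ it is R\"odl's theorem.

\begin{corollary}\label{equal}
Let $1\le\delta\le mw$, and write $t=mw-\delta+1=ms+r$ with $0\le r<m$.
Then
\[
\lim_{n\to\infty}\frac{M(m,n,2\delta,w)}{n^t}
=\frac{1}{\bigl(w(w-1)\cdots(w-s+1)\bigr)^m(w-s)^r},
\]
where $(w-s)^r=1$ if $r=0$.
\end{corollary}

\begin{proof}
Take all $c_i=1$. If $t_i\ge t_j+2$, then moving one unit from $t_i$ to
$t_j$ multiplies the product in the definition of $C$ by
$(w-t_i+1)/(w-t_j)<1$. So a minimizing tuple has $r$ entries $s+1$ and
$m-r$ entries $s$. Now apply Theorem~\ref{main}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By \eqref{equiv} and \eqref{upper}, only a lower bound on
$D(\vn(v),\vw,t)$ is needed. Fix an integer $h$ with $\vn(h)\ge\vw$.
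Let $X$ have parts of sizes $\vn(h)$, and put $N=|X|$ and
$L=\binom{N}{t}$. There are
\[
K=\prod_{i\in I_m}\binom{\lfloor c_ih\rfloor}{w_i}
\]
subsets of $X$ of type $\vw$. The number of them that contain a given
set of admissible type $\vt$ is
\[
\prod_{i\in I_m}\binom{\lfloor c_ih\rfloor-t_i}{w_i-t_i}
\le\prod_{i\in I_m}\frac{(c_ih)^{w_i-t_i}}{(w_i-t_i)!}
\le\Lambda,
\qquad\text{where }
\Lambda=\frac{\prod_{i\in I_m}(c_ih)^{w_i}}{C\,h^t}.
\]
(This is the degree count of \cite{CKZZ}, where $1/\Lambda$ serves as
the weight of a fractional matching.) So for every $q$, taking
$\lfloor q/\Lambda\rfloor$ copies of each of the $K$ sets gives a
$t$-$(\vn(h),\vw,q)$ generalized packing.

For large $v$, let $q$ be the largest integer with
$q\equiv1\pmod{(2^N)!}$ and $hq^L\le v$. Then
$q\le(v/h)^{1/L}<q+(2^N)!$. As $v\to\infty$ with $h$ fixed, it follows
that $q\to\infty$ and $q^L/v\to1/h$. Moreover, $q^L\lfloor c_ih\rfloor$
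is an integer not exceeding $c_iv$, so $q^L\vn(h)\le\vn(v)$.
Proposition~\ref{lift} now gives
\[
\frac{D(\vn(v),\vw,t)}{v^t}
\ge\frac{q^{tL-1}\lfloor q/\Lambda\rfloor K}{v^t}
=\Bigl(\frac{q^L}{v}\Bigr)^{t}\,
\frac{\lfloor q/\Lambda\rfloor}{q}\,K.
\]
Therefore
\[
\liminf_{v\to\infty}\frac{D(\vn(v),\vw,t)}{v^t}
\ge\frac{K}{\Lambda h^t}
=C\prod_{i\in I_m}\frac{\binom{\lfloor c_ih\rfloor}{w_i}}{(c_ih)^{w_i}}.
\]
This holds for every large $h$, and the right side tends to
$C/\prod_{i\in I_m}w_i!$ as $h\to\infty$. \hfill$\square$

\section{Conclusion}

We have obtained the asymptotic maximum size of MCWCs, for all fixed
weights, distances and proportions, from one explicit construction and
two elementary counts. The construction takes the place of Kahn's
theorem in this application, although it does not prove that theorem for
general hypergraphs. Its cost is slow convergence: the length is
exponential in $L$, so the error term is much weaker than the best ones
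given by the semi-random method. It would be interesting to know whether
a construction of this kind can give an error term that is a negative
power of $v$.

\end{document}
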